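# A stable Oka principle and genuine Betti realization for reductive group actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute Magen's complex analytic stable motivic homotopy category and extend it from finite to reductive groups. For a reductive group $G$ acting on any complex space, it is equivalent to a purely topological category of genuine equivariant sheaves of spectra. The unstable analogue is false. The key point is that the unit disc becomes $\mathbb C$-contractible after two suspensions. We then construct a genuine Betti realization for algebraic $G$-varieties, and show that it commutes with the six operations on compact objects and with genuine fixed points. Consequently, genuine spectra for any compact Lie group are the modules over the non-equivariant Betti spectrum in equivariant motivic spectra.

## 1. Introduction

### 1.1 Definitions

Categories are $\infty$-categories. Throughout, $G$ is a complex reductive group, possibly disconnected, with maximal compact subgroup $K$. We write $\mathrm{Sp}^K$ for genuine $K$-spectra and $\mathbb D$ for the open unit disc.

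Complex spaces are Hausdorff and second countable, and may be singular or non-reduced. Topological spaces are locally compact, Hausdorff, second countable and locally finite-dimensional. In topological statements we also allow $G=K$ to be a compact Lie group.

**The holomorphic site.** A complex $G$-space is *locally Stein* if it is covered by invariant Stein open subsets. For a complex $G$-space $X$, let $\mathcal S^{\rm hol}_G(X)$ be the category of equivariant holomorphic submersions $Y\to X$ with $Y$ locally Stein.

**The topological site.** A continuous $G$-map $Y\to X$ is a *$G$-submersion* if the following holds. For every compact $L\subset G$, each $y\in Y^L$ has an $L$-invariant open neighbourhood that is $L$-homeomorphic over $X$ to $U\times V$, with $U\subset X$ open and $L$-invariant and $V$ a real $L$-representation. These maps are closed under composition and base change. Smooth and holomorphic equivariant submersions are examples, as one sees by averaging a local fibre coordinate over $L$. Let $\mathcal S^{\rm top}_G(X)$ be the category of $G$-submersions $Y\to X$ such that $G$ acts properly on $Y$.

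In both sites, morphisms are all equivariant maps over $X$, and coverings are invariant open covers. We consider three categories of sheaves of spaces:

- $\mathbf H^{\rm hol}_G(X)$, the $\mathbb C$-invariant sheaves on $\mathcal S_G^{\rm hol}(X)$;
- $\mathbf H^{\mathbb D}_G(X)\subset \mathbf H^{\rm hol}_G(X)$, those that are also $\mathbb D$-invariant;
- $\mathbf H^{\rm top}_G(X)$, the $\mathbb R$-invariant sheaves on $\mathcal S_G^{\rm top}(X)$.

The localizations from presheaves preserve finite products, since the generating equivalences are stable under products with representables. For any $G$-space $Z$ over $X$, let $[Z]$ be the localization of the presheaf it represents. For a complex representation $V$, put $S^V=[X\times V]/[X\times(V\smallsetminus0)]$. Passing to pointed objects and formally inverting all $S^V$, in the sense of [R], gives
$$\mathbf{SH}^{\rm hol}_G(X)\qquad\text{and}\qquad \mathcal D_G(X):=\mathbf{SH}^{\rm top}_G(X).$$

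For finite $G$, every complex $G$-space is locally Stein. If also $X$ is reduced, then $\mathbf{SH}^{\rm hol}_G(X)$ is Magen's category $\mathbf{SH}^{\rm hol}(X/G)$, by [M1, §5.3]. For infinite $G$, the locally Stein condition is part of our definition. It corresponds to the generation of Hoyois's algebraic theory by affine $G$-schemes.

### 1.2 Results

By Liouville's theorem, the sheaf represented by $\mathbb D$ is $\mathbb C$-invariant. So $\mathbb D$ is not contractible in $\mathbf H^{\rm hol}(\mathrm{pt})$, and this category detects hyperbolicity (compare [BT]).

**Theorem A.** *The double suspension $\Sigma^2\mathbb D$ is contractible in $\mathbf H^{\rm hol}(\mathrm{pt})$.*

**Theorem B (stable Oka principle).** *For every complex $G$-space $X$, forgetting the complex structure induces a symmetric monoidal equivalence*
$$\mathbf{SH}^{\rm hol}_G(X)\simeq\mathcal D_G(X).$$
*Moreover:*

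1. *$\mathbf{SH}^{\rm hol}_G(\mathrm{pt})\simeq \mathrm{Sp}^K$.*
2. *For trivial $G$, $\mathbf{SH}^{\rm hol}(X)\simeq\mathrm{Shv}(X;\mathrm{Sp})$.*
3. *For finite $G$ and smooth $X$, $\mathbf{SH}^{\rm hol}_G(X)$ is Cnossen's category of genuine sheaves of spectra on the differentiable stack $X/G$.*
4. *On finite-dimensional complex $G$-spaces, these categories form a six-functor formalism. The functor $f_!$ exists for every equivariant holomorphic map, and $f_!=f_*$ for every proper one.*

A *$G$-variety* is a $\mathbb C$-scheme that admits an equivariant immersion into $\mathbb P(V)$ for some representation $V$. Let $\mathbf{SH}^G(X)$ be Hoyois's equivariant stable motivic category [Ho].

**Theorem C.** *For $G$-varieties $X$ there are symmetric monoidal left adjoints*
$$\mathrm{Re}:\mathbf{SH}^G(X)\to\mathcal D_G(X(\mathbb C))\simeq \mathbf{SH}^{\rm hol}_G(X^{\rm an}).$$
*They commute with $f^*$ and $f_!$. On compact objects they also commute with $f_*$, $f^!$ and $\underline{\mathrm{Hom}}$.*

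Let $(-)^G:\mathbf{SH}^G(\mathbb C)\to\mathbf{SH}(\mathbb C)$ be the right adjoint of the trivial-action functor $\mathrm{triv}$. This is pushforward along the non-representable map $BG\to\operatorname{Spec}\mathbb C$. Let $\mathfrak B\in\mathbf{SH}(\mathbb C)$ be the Betti spectrum, the image of the sphere under the right adjoint of $\mathrm{Re}:\mathbf{SH}(\mathbb C)\to\mathrm{Sp}$.

**Theorem D.** *For every $M\in\mathbf{SH}^G(\mathbb C)$, the exchange map*
$$\chi_M:\mathrm{Re}(M^G)\to(\mathrm{Re}\,M)^K$$
*is an equivalence. For every $G$-variety $X$, the induced functor $\mathrm{Mod}_{\mathfrak B}(\mathbf{SH}^G(X))\to\mathcal D_G(X(\mathbb C))$ is fully faithful on compact objects. Over a point it is an equivalence*
$$\mathrm{Mod}_{\mathfrak B}(\mathbf{SH}^G(\mathbb C))\simeq\mathrm{Sp}^K .$$

### 1.3 Previous work

Magen constructed $\mathbf{SH}^{\rm hol}$ for reduced stacks with finite stabilizers and gave its universal property [M1]. For finite stabilizers he then proved localization [M3], and constructed six operations and realization functors [M2]. His proper maps are those generated by embeddings and projective bundles. To my knowledge the category had not been computed, even over a point.

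For trivial $G$, Ayoub [A] identified the *disc-invariant* theory with sheaves of spectra and proved Theorem C. Cnossen [C] developed genuine sheaves on separated differentiable stacks. Maegawa [Ma] outlined a theory of genuine sheaves for Lie group actions on topological spaces, including proper pushforwards. Our definition of $\mathcal D_G$ follows this circle of ideas.

For trivial $G$, full faithfulness statements like that in Theorem D go back to Cisinski and Déglise [CD, §17]. For finite $G$, Gepner and Heller [GH] computed motivic fixed points by a tom Dieck splitting. Allen and Piessevaux [AP] constructed a realization for abelian $G$. For finite abelian $G$ they reconstructed the $p$-complete cellular category, which is finer information in that case. Theorem D requires neither finiteness, commutativity, cellularity nor completion.

## 2. Proof of Theorem A

We combine a Pontryagin–Thom collapse, the deformation used for homotopy purity in [MV], and the holomorphic logarithm. We work with pointed objects of $\mathbf H^{\rm hol}(\mathrm{pt})$. We repeatedly use excision: if $Z\subset U\subset M$, with $Z$ closed and $U$ open in $M$, then $U/(U\smallsetminus Z)\simeq M/(M\smallsetminus Z)$.

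Put $T=\mathbb C/\mathbb C^\times\simeq\Sigma\mathbb C^\times$. The exponential map is a $\mathbb Z$-torsor with contractible total space. Hence $\mathbb C^\times\simeq S^1$ and $T\simeq S^2$.

Let $E\subset D$ be discs of radii $r<R$, centred and pointed at $0$. We show that $E\wedge T\to D\wedge T$ is null. This suffices, because $\mathbb D\wedge T$ is a sequential colimit of such maps.

Let $\Delta=\{(t,z)\in E\times D:z=t\}$ and $P=(E\times D)/(E\times D\smallsetminus\Delta)$. By excision, $(t,z)\mapsto(t,z-t)$ induces an equivalence $P\simeq E_+\wedge T$. Define
$$\alpha,\beta:P\to D_+\wedge T,\qquad \alpha(t,z)=(t,z-t),\qquad\beta(t,z)=(z,z-t).$$
Under this equivalence, $\alpha$ is the map induced by $E\subset D$.

**Step 1: $\alpha\simeq\beta$.** Let
$$N=\{(s,t,w)\in\mathbb C\times E\times\mathbb C:t+sw\in D\},\qquad P'=N/(N\smallsetminus\{w=0\}).$$
By excision and $\mathbb C$-invariance, $(s,t,w)\mapsto(t,w)$ induces an equivalence $P'\to E_+\wedge T$. So the two maps $P\to P'$ given by $(t,z)\mapsto(s,t,z-t)$, for $s=0$ and $s=1$, are homotopic. Composing them with $(s,t,w)\mapsto(t+sw,w)$ gives $\alpha$ and $\beta$.

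**Step 2: a collapse map.** Let $A=D\smallsetminus\overline E$. Point $\mathbb P^1$ at $\infty$ and consider
$$\theta:\ E_+\wedge\mathbb P^1\longrightarrow E_+\wedge\big(\mathbb P^1/(\mathbb P^1\smallsetminus\overline E)\big)\simeq E_+\wedge(D/A)\xrightarrow{\ c\ }P .$$
By excision, $P\simeq(E\times\mathbb P^1)/(E\times\mathbb P^1\smallsetminus\Delta)$. The automorphism $(t,z)\mapsto(t,z-t)$ of $E\times\mathbb P^1$ identifies $\theta$ with the smash product of $E_+$ and $\mathbb P^1\to\mathbb P^1/(\mathbb P^1\smallsetminus0)$. Since $\mathbb P^1\smallsetminus0\cong\mathbb C$, the map $\theta$ is an equivalence.

**Step 3: $\beta c$ factors through the projection to $D/A$.** Identify $D_+\wedge T$ with the cofibre of the projection $D\times\mathbb C^\times\to D$. For $t\in E$ and $z\in A$ we have $|t/z|<1$. So there is a holomorphic map
$$\mathbb C\times E\times A\to D\times\mathbb C^\times,\qquad(s,t,z)\mapsto\big(z,\ z\exp(s\log(1-t/z))\big).$$
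It lies over the projection $\mathbb C\times E\times D\to D$. On cofibres it induces a map $\mathbb C_+\wedge E_+\wedge(D/A)\to D_+\wedge T$. At $s=1$ this is $\beta c$, and at $s=0$ it is independent of $t$.

It follows that $\alpha\theta\simeq\beta\theta$ factors through the projection $E_+\wedge\mathbb P^1\to\mathbb P^1$. It is therefore homotopic to this projection followed by the restriction of $\alpha\theta$ to $t=0$. That restriction lands in $\{0\}_+\wedge T$. Since $\theta$ is an equivalence, $E_+\wedge T\to D\wedge T$ is null. Finally, $E_+\wedge T\to E\wedge T$ has a section because $T$ is a suspension. So $E\wedge T\to D\wedge T$ is null. ∎

## 3. Reductive group actions

We use the following facts about a Stein $G$-space $Y$ and its quotient $\pi:Y\to Y/\!/G$ [Sn, He, HMP].

- The quotient is Stein, and preimages of Stein open sets are Stein.
- Each fibre contains a unique closed orbit, which lies in the closure of every orbit in that fibre. Closed orbits are analytic and have reductive stabilizers.
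- The map $\pi$ sends closed invariant sets to closed sets.
- If $H\subset G$ is reductive and $Z$ is a Stein $H$-space, then $G\times_HZ$ is Stein.

We form the quotient using $Y_{\rm red}$, since these statements are insensitive to nilpotents. Call a subset *saturated* if it is a union of fibres of $\pi$. It follows that saturated open sets are locally Stein. It also follows that saturated Stein open sets form a basis of the invariant neighbourhoods of a closed orbit.

Averaging over $K$ turns a holomorphic map from $Y$ to a representation into a $G$-equivariant one.

The next lemma is a form of Heinzner's orbit convexity [He].

**Lemma 3.1.** *A fixed point $y$ of a Stein $G$-space $Y$ has a basis of $K$-invariant open neighbourhoods $U$ with the following property. For each $s\in GU$ and each compact $L\subset G_s$, the set of $L$-fixed points of*
$$C_s=\{gK\in G/K:\ g^{-1}s\in U\}$$
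*is contractible.*

*Proof.* By Cartan's Theorem B and averaging, there is an equivariant map $e:Y\to T_yY$ with $e(y)=0$ and $de_y=\mathrm{id}$. Fix a $K$-invariant Hermitian norm. Choose a relatively compact $K$-invariant open neighbourhood $N$ of $y$ with $\overline N\cap e^{-1}(0)=\{y\}$. For small $c>0$, the set $U=N\cap\{|e|^2<c\}$ is open and closed in $\{|e|^2<c\}$. These sets form a neighbourhood basis.

The function $\varphi(gK)=|g^{-1}e(s)|^2$ on $G/K$ is $G_s$-invariant. Along a geodesic $t\mapsto g\exp(it\xi)K$ it is a nonnegative combination of real exponentials, so it is convex. The set $C_s$ is nonempty, and is open and closed in the convex set $\{\varphi<c\}$. Hence the two sets are equal.

The $L$-fixed set is therefore convex. It is nonempty by Cartan's fixed point theorem, applied to a nonempty closed convex set $\{\varphi\le c'\}$ with $c'<c$. ∎

The following statements are standard for reduced spaces, and (b) is a local case of the complexification theorem [He, HH]. We give proofs that allow nilpotents.

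**Lemma 3.2.**

(a) *An equivariant map $f:Y'\to Y$ of Stein $G$-spaces that is a local isomorphism at a fixed point $y'$ is an open embedding on an invariant neighbourhood of $y'$.*

(b) *If $x$ is a fixed point of any complex $G$-space $X$, there are a Stein $G$-space $Y$, an equivariant local isomorphism $Y\to X$, and a fixed point $y$ over $x$.*

(c) *A closed orbit $Gy\cong G/H$ in a Stein $G$-space $Y$ is an equivariant holomorphic retract of an invariant neighbourhood.*

*Proof.* (a) Choose $U\ni f(y')$ as in Lemma 3.1, so small that $f$ has a $K$-equivariant local inverse $\sigma$ on $U$ through $y'$. Then $f$ is a local isomorphism on $G\sigma(U)$. For $s\in GU$, the map $gK\mapsto g\sigma(g^{-1}s)$ is a continuous surjection from the connected set $C_s$ onto the discrete set $f^{-1}(s)\cap G\sigma(U)$. So $f$ is injective on $G\sigma(U)$.

(b) Average a local embedding into $T_xX$. This gives a $K$-invariant ball $B\subset T_xX$, a closed $K$-subspace $N\subset B$, and a $K$-equivariant open embedding $\sigma:N\to X$ with $\sigma(0)=x$.

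For $b\in N$, put $\Omega_b=\{g\in G:gb\in B\}$. By the convexity used above, every component of $\Omega_b$ meets $K$. Let $N_k$ be the $k$-th infinitesimal neighbourhood of $b$ in $N$. The elements $g\in\Omega_b$ such that $gN_k\subset N$ and $\sigma g=g\sigma$ on $N_k$ form an analytic subset containing $K$. As $K$ is a real form of $G$, this subset is all of $\Omega_b$.

This holds for all $b$ and $k$. So the subspaces $gN\subset gB$ glue to a closed $G$-subspace of $GB$, and the maps $g\sigma g^{-1}$ glue to an equivariant local isomorphism from it to $X$. Now intersect with a saturated Stein neighbourhood of $0$ contained in $GB$.

(c) Embed $G/H$ as a closed orbit in a representation $W$. By Theorem B of Cartan and averaging, $Gy\to W$ extends to an equivariant map $Y\to W$. By the slice theorem [Lu, Sn], an invariant neighbourhood of $G/H$ in $W$ retracts equivariantly onto $G/H$. Pull this retraction back to $Y$. ∎

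## 4. Stalks

We treat two cases together.

- In the *holomorphic case*, $\mathbf H=\mathbf H^{\mathbb D}$, and $H$ denotes a reductive subgroup of $G$.
- In the *topological case*, $\mathbf H=\mathbf H^{\rm top}$, and $H$ denotes a compact subgroup of $G$.

A *point* of $X$ is a pair $(x,H)$ with $x\in X^H$. For $Z$ in the site, the fixed set $Z_x^H$ of the fibre is a manifold. Write $|Z_x^H|$ for its homotopy type. This construction takes Čech nerves of covers to colimit diagrams and inverts interval projections. It therefore extends to a left adjoint
$$\Phi_{x,H}:\mathbf H_G(X)\to\mathrm{Spc}.$$
Its right adjoint sends a space $A$ to the sheaf $R_A:Z\mapsto\mathrm{Map}(|Z_x^H|,A)$.

A *chart* at $(x,H)$ is an $H$-submersion $Y\to X$ together with $y\in Y^H$ over $x$. In the holomorphic case we require a holomorphic submersion with $Y$ Stein, and charts exist by Lemma 3.2(b). In the topological case $(X,x)$ is a chart.

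If $Z\in\mathcal S_H(Y)$, then $G\times_HZ\in\mathcal S_G(X)$. Indeed, its structure map factors as $G\times_HZ\to G/H\times X\to X$, and local sections of $G\to G/H$, equivariant for compact stabilizers, show that both maps are submersions.

Let $Y\in\mathcal S_G(X)$, assumed Stein in the holomorphic case. Let $\pi:Y\to\overline Y$ be the quotient $Y/\!/G$ or the orbit space, respectively. Each $F\in\mathbf H_G(X)$ defines a sheaf $F_Y:O\mapsto F(\pi^{-1}O)$ on $\overline Y$. The space $\overline Y$ is paracompact and locally finite-dimensional (for orbit spaces see [P1, §1.7] and [P2]). Hence equivalences of sheaves on $\overline Y$ are detected on stalks [HTT, 7.2.3.6, 7.2.1.12, 6.5.4.21].

**Proposition 4.1.** *Let $F\in\mathbf H_G(X)$.*

(a) *For every chart $(Y,y)$ at $(x,H)$, evaluation at $[1,y]$ is an equivalence*
$$\operatorname*{colim}_{S}F(G\times_HS)\to\Phi_{x,H}F .$$
*Here $S$ runs over the open neighbourhoods of $y$ that belong to $\mathcal S_H(Y)$.*

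(b) *Let $Y\in\mathcal S_G(X)$ be as above, and let $y\in Y$ have closed orbit and image $x$. The stalk of $F_Y$ at $\pi(y)$ is a retract of $\Phi_{x,G_y}F$, naturally in $F$.*

(c) *The functors $\Phi_{x,H}$ are jointly conservative and preserve finite products.*

*Proof of (a).* Consider the functor $a^*F=F(G\times_H-)$ from presheaves on $\mathcal S_G(X)$ to presheaves on $\mathcal S_H(Y)$. It preserves colimits and local objects. It sends the representable $Z$ to $Y\times_XZ$, so it also preserves local equivalences. Comparing on representables gives $\Phi_{x,H}\simeq\Phi_{y,H}\,a^*$.

We may thus assume $G=H$ and $(Y,y)=(X,x)$. Write $\Phi=\Phi_{x,G}$ and $M(Z)=Z_x^G$. Let $\mathcal N$ be the poset of neighbourhoods $S$, and put $Z_S=Z\times_XS$.

Call an object $B$ of the site a *cell* if $M(B)$ is contractible and $[B_S]\to[S]$ is an equivalence for all sufficiently small $S\in\mathcal N$.

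*Claim. Every object $Z$ is covered by cells and by objects $Z'$ with $M(Z')=\emptyset$.*

In the topological case, cover $Z$ by $Z\smallsetminus M(Z)$ and the neighbourhoods $U\times V$ of the points of $M(Z)$.

In the holomorphic case we may assume $Z$ is Stein. The complement of $\pi^{-1}\pi(M(Z))$ is a saturated open set with empty $M$. Every other point has a point of $M(Z)$ in its orbit closure, and so lies in every invariant neighbourhood of that point. It therefore suffices to find a cell around each $z\in M(Z)$.

Let $V=T_z(Z_x)$. Choose an equivariant map $Z\to V$ that vanishes at $z$ and whose differential restricts to the identity on $V$. Then $Z\to X\times V$ is a local isomorphism at $z$. By Lemma 3.2(a), it identifies a neighbourhood of $z$ with a saturated open neighbourhood $\Omega$ of $(x,0)$. Let scalars act on the factor $V$, and put
$$B=\{b\in X\times V:\ tb\in\Omega\text{ for all }|t|\le1\},\qquad B_0=B\cap(X\times0).$$
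The set $B$ is open. It is saturated, since scalar multiplication descends to the quotient. So $B$ belongs to the site, and $M(B)$ is star-shaped.

As in Ayoub's treatment of polydiscs [A], write $B=\bigcup r_nB$ with $r_n$ strictly increasing to $1$. Multiplication by $t$, for $|t|<r_{n+1}/r_n$, is a disc homotopy between the inclusion $r_nB\to r_{n+1}B$ and the composite $r_nB\to B_0\to r_{n+1}B$. So the sequence
$$[B_0]\to[r_1B]\to[B_0]\to[r_2B]\to\cdots$$
shows that $[B_0]\to\operatorname{colim}[r_nB]=[B]$ is an equivalence. The same argument applies over any $S\subset B_0$. Hence $B$ is a cell, which proves the claim.

Let $\mathcal C$ be the full subcategory of cells. Let $\mathcal B$ consist of the cells and the objects with empty $M$. We use [Ao, Theorem A.6]: a hypersheaf is right Kan extended from any full subcategory whose objects cover every object of the site. The sheaf $R_A$ is a hypersheaf, being the limit of the truncated sheaves $R_{\tau_{\le n}A}$. On $\mathcal B$, the functor $|M|$ is a point on $\mathcal C$ and is empty elsewhere. Therefore
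$$\mathrm{Map}(\Phi F,A)\simeq\mathrm{Map}(F|_{\mathcal B},R_A|_{\mathcal B})\simeq\mathrm{Map}\big(\operatorname{colim}_{\mathcal C^{\rm op}}F,\ A\big).$$
Thus $\Phi F\simeq\operatorname{colim}_{\mathcal C^{\rm op}}F$, and the map in (a) is induced by $\mathcal N\subset\mathcal C$.

Put $F^\dagger(B)=\operatorname{colim}_SF(B_S)$. For fixed $S$, the inclusion into $\mathcal C$ of the cells lying over $S$ has the right adjoint $B\mapsto B_S$. So it is cofinal on opposite categories. On these cells, $F\to F((-)_S)$ is an equivalence. Passing to the colimit over $S$, we see that $F\to F^\dagger$ induces an equivalence on colimits over $\mathcal C^{\rm op}$. The same holds over $\mathcal N^{\rm op}$.

By the definition of a cell, $F^\dagger$ is constant on $\mathcal C$. Both $\mathcal N$ and $\mathcal C$ have the terminal object $X$, so they are weakly contractible. The two colimits therefore agree.

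*Proof of (b).* Put $H=G_y$. An invariant neighbourhood of $y$ retracts equivariantly onto $Gy$, by Lemma 3.2(c) or by Palais's slice theorem [P2]. So the map $G\times_HY\cong G/H\times Y\to Y$ has an equivariant section near $Gy$ that sends $y$ to $[1,y]$. Take colimits of $F$ over the invariant neighbourhoods of these two points. This exhibits the stalk of $F_Y$ as a retract of the colimit in (a).

*Proof of (c).* Finite products are preserved by (a). If all $\Phi_{x,H}$ invert a map $F\to F'$, then each $F_Y\to F'_Y$ is an equivalence by (b). This settles the topological case. In the holomorphic case it gives an equivalence on Stein objects. Čech descent finishes the proof, since finite intersections of Stein open sets are Stein. ∎

Recall from [M1] that a *pullback formalism* is a contravariant functor to presentably symmetric monoidal categories such that, for each submersion $f$, the functor $f^*$ has a left adjoint $f_\sharp$ satisfying base change and the projection formula.

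**Corollary 4.2.** *In the topological case:*

(a) *$\Phi_{x,L}[Z]\simeq|Z_x^L|$ for every $G$-submersion $Z\to X$, whether or not the action on $Z$ is proper.*

(b) *$\mathbf H^{\rm top}_G$ is a pullback formalism. For $G$-submersions $Z$, we have $f^*[Z]=[f^{-1}Z]$ and $f_\sharp[Z]=[Z]$.*

(c) *Let $Z'\to Z\to X$ be $G$-submersions. If $(Z'_z)^L$ is contractible for every point $(z,L)$ of $Z$, then $[Z']\simeq[Z]$ in $\mathbf H^{\rm top}_G(X)$.*

*Proof.* Part (a) holds because $Z$ becomes representable after restriction to $L$. In particular $[Z]\simeq[Z\times G/K]$, and $Z\times G/K$ lies in the site.

For (b), base change and composition of submersions induce $f^*$ and $f_\sharp$. We have $\Phi_{x',L}f^*\simeq\Phi_{f(x'),L}$, so $f^*$ preserves finite products. The remaining assertions are immediate on representables, and follow in general by taking colimits.

For (c), the map is an equivalence over $Z$ by Proposition 4.1(c). Now apply $(Z\to X)_\sharp$. ∎

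## 5. The comparison

By Corollary 4.2(a) and conservativity, the functor $Y\mapsto[Y]$ from $\mathcal S^{\rm hol}_G(X)$ to $\mathbf H_G^{\rm top}(X)$ respects covers and is $\mathbb C$- and $\mathbb D$-invariant. So it extends to an adjunction
$$u:\mathbf H^{\mathbb D}_G(X)\rightleftarrows\mathbf H^{\rm top}_G(X):\Psi .$$

**Theorem 5.1.** *This adjunction is an equivalence.*

*Proof.* Let $L\subset G$ be compact, with complexification $H\subset G$. Every reductive subgroup arises in this way, and $L$ and $H$ have the same fixed points on any complex $G$-space. Comparing on representables gives
$$\Phi_{x,L}\circ u\simeq\Phi_{x,H}.$$
In particular $u$ is conservative. So it suffices to show that the counit $u\Psi F\to F$ is an equivalence on each $\Phi_{x,L}$.

Choose a holomorphic chart $(Y,y)$ at $(x,H)$. It is also a topological chart at $(x,L)$. Let $U$ run over the neighbourhoods of $y$ given by Lemma 3.1 for the group $H$. Both the sets $HU$ and the invariant Stein neighbourhoods are cofinal among the $H$-invariant open neighbourhoods of $y$. Apply Proposition 4.1(a) in both cases. Since both identifications evaluate at $[1,y]$, the map $\Phi_{x,H}\Psi F\to\Phi_{x,L}F$ becomes the restriction map
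$$\operatorname*{colim}_U\mathrm{Map}([G\times_HHU],F)\longrightarrow\operatorname*{colim}_UF(G\times_LU).$$

The map $G\times_LU\to G\times_HHU$ is a $G$-submersion, because its source is open in the base change of $G/L\to G/H$. Its fibre over $[1,s]$ is the set $C_s\subset H/L$ of Lemma 3.1. By that lemma and Corollary 4.2(c), it is an equivalence in $\mathbf H^{\rm top}_G(X)$. So the restriction map is an equivalence. ∎

**Proof of the equivalence in Theorem B.** First we check that $u(S^V)\simeq S^V$. Consider the Stein manifold
$$Q=\{(v,\lambda)\in V\times V^*:\lambda(v)=1\}.$$
It is an affine bundle over $V\smallsetminus0$. Its pullback to any Stein $G$-space has an equivariant section, by Cartan's Theorem B and averaging, and is then contracted by scalar multiplication. So $[X\times Q]\simeq[X\times(V\smallsetminus0)]$ holomorphically. The same holds topologically by Corollary 4.2(c). The natural map $u[X\times Q]\to[X\times Q]$ is an equivalence, since pulling back to a chart identifies both stalks at $(x,L)$ with $|Q^L|$. The same argument applies to $X\times V$.

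Theorem 5.1 now identifies $\mathcal D_G(X)$ with the stabilization of $\mathbf H^{\mathbb D}_G(X)$.

The category $\mathbf{SH}^{\rm hol}_G(X)$ is stable, since the suspension $T$ is invertible in it. For $Y$ in the site, the functor $M\mapsto[Y\times M]$ on complex manifolds extends to a left adjoint $\mathbf H^{\rm hol}(\mathrm{pt})\to\mathbf H^{\rm hol}_G(X)$. Theorem A therefore gives $[Y]_+\wedge\mathbb D\wedge T\simeq *$. Hence the zero section
$$\Sigma^\infty_+[Y]\to\Sigma^\infty_+[Y\times\mathbb D]$$
has zero cofibre in $\mathbf{SH}^{\rm hol}_G(X)$. So disc invariance already holds there. The stabilizations of $\mathbf H^{\rm hol}_G(X)$ and $\mathbf H^{\mathbb D}_G(X)$ thus have the same universal property. ∎

By construction, the equivalence commutes with pullback along maps of locally Stein $G$-spaces. In particular it respects Magen's pullback functors for finite $G$.

**Proof of B(1).** Taking the underlying $K$-space defines a left adjoint $\rho$ from $\mathbf H^{\rm top}_G(\mathrm{pt})$ to genuine $K$-spaces, with $(\rho F)^L=\Phi_{\mathrm{pt},L}F$. For $L\subset K$, the Cartan decomposition gives $\rho[G/L]\simeq K/L$. Proposition 4.1(a) says that
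$$\mathrm{Map}([G/L],F)\to\mathrm{Map}(K/L,\rho F)$$
is an equivalence. Every compact subgroup is conjugate into $K$, so the objects $[G/L]$ generate under colimits, by Proposition 4.1(c). Hence $\rho$ is an equivalence. Inverting representation spheres in pointed $K$-spaces gives $\mathrm{Sp}^K$ [GM, Appendix C].

**Proof of B(2).** The left adjoint $\mathrm{Shv}(X)\to\mathbf H^{\rm top}(X)$ given by $U\mapsto[U]$ preserves stalks. Its right adjoint is restriction to open subsets, which preserves stalks by Proposition 4.1(a). So the unit and counit are equivalences. Now invert $S^2$.

**Proof of B(3).** Cnossen's category is obtained from $\mathbb R$-invariant sheaves on smooth equivariant submersions to $X$ by inverting representation spheres ([C], [M1, §5.2]). The topological proof of Proposition 4.1 applies unchanged to this smooth site. So the functor to $\mathbf H^{\rm top}_G(X)$ and its right adjoint both preserve stalks, and we conclude as in (2). ∎

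## 6. Six operations

The cyclic permutation of $(S^V)^{\wedge3}$ is homotopic to the identity. So $\mathcal D_G(X)$ is the category of $\Omega$-spectra in pointed objects of $\mathbf H^{\rm top}_G(X)$ ([R], [Ho, §6.1]). Since the spheres are pulled back from the point, $\mathcal D_G$ is a pullback formalism by [M1, §4].

For a point $(x,L)$, let $x^*$ be restriction $a^*$ to the group $L$, followed by pullback to $\{x\}$. Unstably it takes values in $L$-spaces, and $(x^*F)^{L'}=\Phi_{x,L'}F$ for $L'\subset L$.

**Lemma 6.1.** *The functors $x^*$, $f^*$ and $f_*$ are computed levelwise on $\Omega$-spectra. The functors $x^*:\mathcal D_G(X)\to\mathrm{Sp}^L$ are jointly conservative.*

*Proof.* We must show that the unstable functors commute with $\Omega^V$. For $f_*$ this is formal. For $a^*$ it holds because the left adjoint $G\times_L-$ satisfies the projection formula.

Let $A$ be a finite $L$-CW complex, and let $U$ run over the $L$-invariant neighbourhoods of $x$. Then
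$$\operatorname*{colim}_U\mathrm{Map}([U]\times A,a^*F)\to\mathrm{Map}(A,x^*F)$$
is an equivalence. For orbits this is Proposition 4.1(a), and both sides take finite colimits in $A$ to finite limits. Finite $L$-CW complexes are closed under products up to equivalence, so $x^*$ commutes with $\Omega^V$. By Proposition 4.1(c), so does every $f^*$. Conservativity now follows levelwise. ∎

**Proposition 6.2.** *Let $f:X'\to X$ be a proper continuous $G$-map. Then $f_*:\mathcal D_G(X')\to\mathcal D_G(X)$ commutes with arbitrary base change, preserves colimits, and satisfies the projection formula.*

*Proof.* **Base change.** By Lemma 6.1, it suffices to work unstably and to treat base change to a point $(x,L)$. Restriction to $L$ clearly commutes with $f_*$, so assume $G=L$. Let $i:Z=f^{-1}(x)\to X'$ be the inclusion. As $L$ is arbitrary, it is enough to show that
$$\operatorname*{colim}_{U\ni x}F(f^{-1}U)\to(i^*F)(Z)\tag{$*$}$$
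is an equivalence.

Proposition 4.1(a) shows that $i^*i_*\simeq\mathrm{id}$. So $F\to i_*i^*F$ is an equivalence on $\Phi_{z,L'}$ for all $z\in Z$. By Proposition 4.1(b), the induced map of sheaves on the orbit space $X'/L$ restricts to an equivalence on $Z/L$. Sections over this compact subset are the colimit of sections over its neighbourhoods [HTT, 7.1.5.6]. By properness, the sets $f^{-1}U/L$ are cofinal among these neighbourhoods. This proves $(*)$.

**Colimits.** By base change, it suffices to show that the unit of $\mathcal D_L(Z)$ is compact when $L$ and $Z$ are compact. An object $E$ defines a sheaf of spectra $E_Z$ on $Z/L$. Its stalks are natural retracts of $(z^*E)^{L_z}$, so $E\mapsto E_Z$ preserves colimits. Global sections of sheaves of spectra on a compact Hausdorff space also preserve colimits [HTT, §7.3.4].

**Projection formula.** By base change we may assume that $X$ is a point and the group is $L$. The formula is formal for dualizable objects of $\mathrm{Sp}^L$, and these generate under colimits. ∎

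Let $i$ be a closed invariant embedding with open complement $j$. Then $i_*$ is fully faithful, $j^*i_*=0$, and $(i^*,j^*)$ is conservative. So $\mathcal D_G$ satisfies localization.

**Proof of B(4).** In a cartesian square with $j$ an open embedding and $f$ proper, the map $j_\sharp f'_*\to f_*j'_\sharp$ is an equivalence. This is clear over the open set, and both sides vanish on its complement by Proposition 6.2.

Every $G$-map $X'\to X$ of finite-dimensional spaces is an open embedding followed by a proper map. To see this, take the closure of its graph in $(X')^+\times X$, where $(X')^+$ is the one-point compactification.

These facts, Proposition 6.2 and the pullback formalism axioms are the hypotheses of the construction theorem [HM, Proposition 3.3.3]. It yields a six-functor formalism with $j_!=j_\sharp$ for open embeddings and $f_!=f_*$ for proper maps. Restrict it to complex $G$-spaces. ∎

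## 7. Proof of Theorem C

We use the following results of Hoyois [Ho].

- $\mathbf{SH}^G(X)$ is obtained from Nisnevich sheaves on smooth $G$-varieties over $X$ by inverting vector bundle torsors and then representation spheres.
- It has the six operations, with localization, purity, and Atiyah duality for smooth proper maps (Theorems 6.9 and 6.18, Corollary 6.13).
- It is compactly generated by the objects $g_\sharp\Sigma^{-V}1_Y$ with $g:Y\to X$ smooth (Proposition 6.4).

Every $f_!$ preserves compact objects. Indeed, $f^!$ preserves colimits, as one sees by factoring $f$ into a closed immersion and a smooth map.

The functor $Y\mapsto[Y(\mathbb C)]$ inverts vector bundle torsors by Corollary 4.2(c). It takes Nisnevich squares to pushouts: check this on stalks over the terminal vertex, then apply $f_\sharp$. It preserves finite products and commutes with $f^*$ and $f_\sharp$. By [M1, §§3–4], it induces a morphism of pullback formalisms $\mathrm{Re}$.

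We use Magen's criterion for morphisms of six-functor formalisms [M2, §1.2], in the following case.

> Let $\phi:D\to D'$ be a morphism of stable pullback formalisms on $G$-varieties, both satisfying localization. Suppose that the projections $\mathbb P(V)\times X\to X$ satisfy Atiyah duality in $D$. Then $\phi$ extends to a morphism of six-functor formalisms. It commutes with $f_*$ for proper $f$ and with $f^!$ for smooth $f$.

By §6, this applies to $\mathrm{Re}$. It remains to treat $f_*$, $f^!$ and $\underline{\mathrm{Hom}}$ on compact objects. The argument is an equivariant version of Ayoub's dévissage [A].

**Lemma 7.1.** *Let $f:Y\to X$ be a map of $G$-varieties with $Y$ smooth over $\mathbb C$, and let $\xi$ be a virtual equivariant vector bundle on $Y$. Then $f$ factors as a dense open immersion $Y\subset\overline Y$ followed by a proper $G$-map, where $\overline Y$ is smooth and $\xi$ extends to $\overline Y$.*

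*Proof.* Choose an equivariant immersion $Y\subset\mathbb P(W)$ and write $\xi=E_1-E_2$. Each $E_a$ is an equivariant quotient of some $V_a\otimes\mathcal O(-n)$. This gives an equivariant immersion of $Y$ into $X\times\mathbb P(W)\times\mathrm{Gr}(V_1)\times\mathrm{Gr}(V_2)$, and both bundles extend over the target. Take an equivariant projective resolution of the closure of $Y$ that is an isomorphism over $Y$ [Ko, 3.9.1]. ∎

**Lemma 7.2.** *The compact objects of $\mathbf{SH}^G(X)$ form the thick subcategory generated by the objects $p_*\Sigma^\xi1_Y$, with $p:Y\to X$ proper and $Y$ smooth over $\mathbb C$. In particular, compact objects of $\mathbf{SH}^G(\mathbb C)$ are dualizable.*

*Proof.* We show by induction on $\dim Y$ that this subcategory contains $g_!\Sigma^\xi1_Y$ for every $g:Y\to X$. By localization and induction, we may replace $Y$ by its reduction, and we may add or remove nowhere dense closed invariant subsets. So pass to the smooth locus and apply Lemma 7.1. The last assertion follows from Atiyah duality. ∎

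Call a pair $(f,M)$ *good* if $f_*M$ is compact and $\mathrm{Re}\,f_*M\to f_*\mathrm{Re}\,M$ is an equivalence. We record three formal properties.

- For fixed $f$, the good objects form a thick subcategory. It contains all compact objects if $f$ is proper.
- If $(g,M)$ is good, then $(fg,M)$ is good if and only if $(f,g_*M)$ is.
- For a closed immersion $i$ with complement $j$, consider the triangle
$$i_*i^!M\to M\to j_*j^*M.\tag{$**$}$$
It shows that $\mathrm{Re}$ commutes with $i^!$ on $M$ if and only if it commutes with $j_*$ on $j^*M$.

**Smooth pairs.** Let $i:Z\to Y$ be a closed immersion of smooth $G$-varieties, with normal bundle $N$ and complement $j$. Let $p:Y\to\mathrm{pt}$. Since $\mathrm{Re}$ commutes with $p^!$ and $(pi)^!$, it commutes with $i^!$ on the invertible object $p^!1$. The functor $i^!$ is compatible with tensoring by invertible objects, so the same holds on $\Sigma^\xi1_Y$. Moreover $i^!\Sigma^\xi1_Y\simeq\Sigma^{\xi-N}1_Z$ is compact. Hence $(j,\Sigma^\xi1)$ is good.

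**Smooth sources.** We show by induction on $\dim Y$ that $(f,\Sigma^\xi1_Y)$ is good whenever $Y$ is smooth. Take $\overline Y$ as in Lemma 7.1. Stratify the boundary by iterated singular loci. This gives invariant open sets
$$Y=Y_0\subset Y_1\subset\dots\subset Y_m=\overline Y$$
with each $Z_a=Y_{a+1}\smallsetminus Y_a$ smooth and of dimension less than $\dim Y$. Let $f_a:Y_a\to X$ be the structure maps.

The pair $(f_m,\Sigma^\xi1)$ is good because $f_m$ is proper. Suppose $(f_{a+1},\Sigma^\xi1)$ is good, and apply $(**)$ to $Z_a\subset Y_{a+1}$. The first term is good for $f_{a+1}$ by the induction on dimension, so the third term is too. By the case of smooth pairs, $(f_a,\Sigma^\xi1)$ is good. Descending to $a=0$ proves the assertion.

**Conclusion.** By Lemma 7.2, $(f,M)$ is good for every $f$ and every compact $M$. The statement for $f^!$ follows from $(**)$, after factoring $f$ into a closed immersion and a smooth map. For $\underline{\mathrm{Hom}}(M,M')$ we may take $M=g_\sharp\Sigma^{-V}1$, and then $\underline{\mathrm{Hom}}(M,M')\simeq g_*\Sigma^Vg^*M'$. ∎

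## 8. Proof of Theorem D

The source and target of $\chi_M$ preserve colimits in $M$, because the units are compact. Since $\mathbf{SH}(\mathbb C)$ is generated by dualizable objects, there is a projection formula
$$(\mathrm{triv}\,T\otimes M)^G\simeq T\otimes M^G\qquad(T\in\mathbf{SH}(\mathbb C)).$$

Let $\mathcal J$ be the class of $M$ such that $\chi_{M\otimes N}$ is an equivalence for all $N$. It is a localizing tensor ideal, and we must show that $1\in\mathcal J$. We use induction on the dimension of $G$ and then on its number of components. So assume that $\chi$ is an equivalence for all proper reductive subgroups. We abbreviate $\Sigma^\infty_+Y$ to $Y_+$.

### Step 1: $(G/H)_+\in\mathcal J$ for each proper reductive subgroup $H$

Taking the fibre over the identity coset gives compatible equivalences
$$\mathbf{SH}^G(G/H)\simeq\mathbf{SH}^H(\mathbb C),\qquad\mathcal D_G(G/H)\simeq\mathcal D_H(\mathrm{pt}).$$
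Indeed, the sites are equivalent, and every representation of $H$ is a summand of a restricted representation of $G$.

Let $f:G/H\to\mathrm{pt}$, and let $N$ be compact. The exchange map for $H$ at $f^*N$ is the composite
$$\mathrm{Re}\big((f_*f^*N)^G\big)\xrightarrow{\ \chi\ }(\mathrm{Re}\,f_*f^*N)^K\longrightarrow(f_*\mathrm{Re}\,f^*N)^K .$$
The composite is an equivalence by induction, and the second map is one by Theorem C. Since $f_*f^*N\simeq(G/H)_+^\vee\otimes N$, we get $(G/H)_+^\vee\in\mathcal J$. A dualizable object $M$ is a retract of $M\otimes M^\vee\otimes M$, so $(G/H)_+\in\mathcal J$.

It follows that $W_+\in\mathcal J$ whenever a smooth $G$-variety $W$ maps to $G/H$, since $W$ is then a retract of $W\times G/H$.

### Step 2: $Y_+\in\mathcal J$ for each smooth $G$-variety $Y$ without fixed points

By the equivariant Jouanolou trick [Ho, Proposition 2.20], we may assume that $Y$ is affine. Let $\pi:Y\to B=Y/\!/G$ be the quotient, and let $p$ and $b$ be the structure maps of $Y$ and $B$.

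Luna's slice theorem [Lu] gives an étale surjection $B'=\coprod_aB_a\to B$ of affine varieties such that each $Y\times_BB_a$ maps to some $G/H_a$, with $H_a$ a proper reductive subgroup. This need not be a Nisnevich cover. We show that the failure of descent along it disappears after realization.

In $\mathbf{SH}(B)$, let $c:1\to C$ be the map to the cofibre of $B'_+\to1$. Put
$$C^\infty=\operatorname{colim}(1\to C\to C^{\otimes2}\to\cdots).$$
The fibre of $1\to C^\infty$ lies in the localizing subcategory generated by the positive fibre powers of $B'$ over $B$. By Step 1, the functor $p_\sharp\pi^*:\mathbf{SH}(B)\to\mathbf{SH}^G(\mathbb C)$ carries this fibre into $\mathcal J$. Since $p_\sharp\pi^*1=Y_+$, it suffices to show that $p_\sharp\pi^*C^\infty\in\mathcal J$.

The space $B(\mathbb C)$ is paracompact and finite-dimensional. So it has a finite open cover $U_1,\dots,U_n$ such that $B'(\mathbb C)\to B(\mathbb C)$ has a section over each $U_k$. Thus $\mathrm{Re}(c)$ is null on $U_k$, and it factors through the cofibre of $(U_k)_+\to1$. The tensor product of these $n$ cofibres has zero stalks. Hence $\mathrm{Re}(c^{\otimes n})=0$.

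Let $\gamma:1\to b_*C^{\otimes n}$ be the map in $\mathbf{SH}(\mathbb C)$ adjoint to $c^{\otimes n}$. Theorem C for the trivial group gives $\mathrm{Re}(\gamma)=0$. Also, $c^{\otimes n}$ factors through $b^*\gamma$.

Fix $N\in\mathbf{SH}^G(\mathbb C)$, and consider the colimit-preserving functors $\mathbf{SH}(B)\to\mathrm{Sp}$ given by
$$e_1(A)=\mathrm{Re}\big((N\otimes p_\sharp\pi^*A)^G\big),\qquad e_2(A)=\big(\mathrm{Re}(N\otimes p_\sharp\pi^*A)\big)^K .$$
The projection formulas give $e_i(b^*T\otimes A)\simeq\mathrm{Re}\,T\otimes e_i(A)$, naturally in $T\in\mathbf{SH}(\mathbb C)$. So $e_i$ sends $b^*\gamma\otimes A$, and hence $c^{\otimes n}\otimes A$, to a null map for every $A$. Therefore $e_1(C^\infty)=e_2(C^\infty)=0$, and $p_\sharp\pi^*C^\infty\in\mathcal J$.

### Step 3: geometric fixed points

For finite groups, the identification in this step is due to Gepner and Heller [GH].

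Let $\mathcal P\subset\mathcal J$ be the localizing ideal generated by the objects of Step 2. It is generated by compact dualizable objects, so the quotient $q:\mathbf{SH}^G(\mathbb C)\to\mathbf{SH}^G(\mathbb C)/\mathcal P$ is a smashing localization. Thus there is a cofibre sequence
$$E\to1\to\widetilde E$$
with $E\in\mathcal P$ and $\widetilde E\otimes\mathcal P=0$, and $q$ is given by $\widetilde E\otimes-$.

*We claim that $q\circ\mathrm{triv}$ is an equivalence.* Since $G$ is linearly reductive, $Y\mapsto Y^G$ preserves smoothness, finite products, Nisnevich squares and vector bundle torsors. It takes $S^V$ to $S^{V^G}$. So it induces a symmetric monoidal left adjoint $\mathrm{Fix}:\mathbf{SH}^G(\mathbb C)\to\mathbf{SH}(\mathbb C)$. This functor kills $\mathcal P$, and $\mathrm{Fix}\circ\mathrm{triv}\simeq\mathrm{id}$.

For smooth $Y$, let $\nu$ be the normal bundle of $Y^G$. Neither $Y\smallsetminus Y^G$ nor $\nu\smallsetminus0$ has fixed points. So homotopy purity [Ho, §3] gives, after applying $q$,
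$$Y_+\simeq Y/(Y\smallsetminus Y^G)\simeq\nu/(\nu\smallsetminus0)\simeq\nu_+\simeq Y^G_+ .$$
These equivalences are compatible with the maps from $Y^G_+$, by naturality of purity. Hence $q$ inverts the natural symmetric monoidal transformation $Y_+^G\to Y_+$.

By the universal property of $\mathbf{SH}^G(\mathbb C)$, symmetric monoidal left adjoints out of it are determined by their restrictions to smooth $G$-varieties. So $q\simeq q\circ\mathrm{triv}\circ\mathrm{Fix}$, which proves the claim.

Consequently, every object $\widetilde E\otimes N$ has the form $\widetilde E\otimes\mathrm{triv}\,T$, and the unit $T\to(\widetilde E\otimes\mathrm{triv}\,T)^G$ is an equivalence.

Since $Y(\mathbb C)^K=Y^G(\mathbb C)$, the spectrum $\mathrm{Re}\,E$ lies in the localizing ideal generated by the proper orbits $(K/L)_+$. Each such orbit is the realization of $(G/L^{\mathbb C})_+\in\mathcal P$, so it is killed by $\mathrm{Re}\,\widetilde E$. Thus $\mathrm{Re}$ carries our cofibre sequence to the usual isotropy separation sequence for the proper subgroups of $K$. So $(\mathrm{Re}\,\widetilde E\otimes-)^K$ is the geometric fixed point functor, and the unit
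$$\mathrm{Re}\,T\to(\mathrm{Re}\,\widetilde E\otimes\mathrm{Re}\,T)^K$$
is an equivalence.

The exchange map intertwines these two units. Hence $\widetilde E\in\mathcal J$. Since also $E\in\mathcal J$, we conclude that $1\in\mathcal J$. This proves the first assertion of Theorem D.

### Step 4: modules over the Betti spectrum

The functor on $\mathfrak B$-modules is $\mathrm{Re}$ followed by base change along the counit $\mathrm{Re}\,\mathfrak B\to\mathbb S$. It sends $M\otimes\mathfrak B$ to $\mathrm{Re}\,M$.

For $T\in\mathbf{SH}(\mathbb C)$, the natural map of spectra $\mathrm{map}(1,T\otimes\mathfrak B)\to\mathrm{Re}\,T$ is an equivalence. This holds by adjunction for dualizable $T$, and then for all $T$ by colimits.

Let $p:X\to\mathrm{pt}$ be a $G$-variety, and let $M,N\in\mathbf{SH}^G(X)$ be compact. The functor $(p_*\underline{\mathrm{Hom}}(M,-))^G$ preserves colimits, so it commutes with tensoring by objects of $\mathbf{SH}(\mathbb C)$. The map induced by our functor on mapping spectra is therefore the composite
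$$\mathrm{map}(M,N\otimes\mathfrak B)\simeq\mathrm{Re}\big((p_*\underline{\mathrm{Hom}}(M,N))^G\big)\xrightarrow{\ \chi\ }\big(\mathrm{Re}\,p_*\underline{\mathrm{Hom}}(M,N)\big)^K\to\mathrm{map}(\mathrm{Re}\,M,\mathrm{Re}\,N).$$
The last map is an equivalence by §7, where we also saw that $\underline{\mathrm{Hom}}(M,N)$ is compact. This proves full faithfulness on compact modules.

When $X$ is a point, the functor preserves compact objects, since these are dualizable. Its image contains the compact generators $(K/L)_+$ of $\mathrm{Sp}^K$. Hence it is an equivalence. ∎
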